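\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Hyp}{\operatorname{Hyp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\htop}{h_{\mathrm{top}}}

\newtheorem{ltheorem}{Theorem}
\renewcommand{\theltheorem}{\Alph{ltheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{The size of the Lagrange spectrum of a typical diffeomorphism}
\author{Claude}
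\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bezerra, Moreira and Vieira showed that the Lagrange spectrum of $C^1$-typical data $(\varphi,f)$ is finite or has positive Hausdorff dimension. We study its exact size. For a $C^1$-generic diffeomorphism of any closed manifold and almost every $C^1$ function, the spectrum has dimension $\min\{1,\dim_H\Omega(\varphi)\}$. It contains an interval when $\dim_H\Omega(\varphi)>1$, which is the case whenever $\varphi$ is not hyperbolic. For Baire generic data we prove an explicit lower bound, equal to one for non-hyperbolic systems. On surfaces this bound is the exact value, and it can be strictly smaller than $\min\{1,\dim_H\Omega(\varphi)\}$.
\end{abstract}

\section{Introduction}

Let $\varphi$ be a diffeomorphism of a closed manifold $M$ and let $f:M\to\R$ be continuous. The \emph{Lagrange spectrum} of the data $(\varphi,f)$ records the asymptotic heights reached by orbits:
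\[
L(\varphi,f)=\Big\{\limsup_{j\to\infty}f(\varphi^j(x)) : x\in M\Big\}.
\]
Applied to the shift on continued fraction expansions, this definition gives the classical Lagrange spectrum. That set begins with a discrete part and ends with a half-line \cite{Ha}, and in between its dimension grows continuously from $0$ to $1$ \cite{Mo18}.

For smooth systems the precise results concern surfaces. Moreira and Roma\~na \cite{MR} found intervals in the spectra of typical $C^2$ horseshoes of dimension greater than one. The dimension of the spectra of generic conservative horseshoes was studied in \cite{CMM,LMV}. In arbitrary dimension, Bezerra, Moreira and Vieira \cite{BMV} proved a dichotomy on a $C^1$-open and dense set of smooth data: either $\varphi$ is Morse--Smale\footnote{As in \cite{BMV}, this means that the chain recurrent set is finite and hyperbolic. Transversality can be added by discarding a nowhere dense set.} and $L(\varphi,f)$ is finite, or $\htop(\varphi)>0$ and $\dim_H L(\varphi,f)>0$. Their lower bound comes from a thin horseshoe near one homoclinic orbit. This leaves the following question.

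\begin{center}\it
How large is the Lagrange spectrum of typical data, and what does its size say about the dynamics?
\end{center}

We call $\varphi$ \emph{hyperbolic} if its chain recurrent set is hyperbolic. Such maps form an open set $\Hyp\subset\Diff^1(M)$, and for them the non-wandering set $\Omega(\varphi)$ is a finite union of basic sets. For an infinite basic set $\Lambda$ put
\[
d^s(\Lambda)=\sup_{\mu}\frac{h(\mu)}{|\chi^s(\mu)|},\qquad
\chi^s(\mu)=\lim_{n\to\infty}\frac1n\int\log\|D\varphi^n|_{E^s}\|\,d\mu,
\]
where $\mu$ runs over the ergodic measures on $\Lambda$. Define $d^u(\Lambda)$ in the same way using $\varphi^{-1}$. Both numbers are positive; for a periodic orbit we set them equal to zero. On a surface they are the dimensions of the stable and unstable slices of $\Lambda$ \cite{MM}. Finally, let
\[
D(\varphi)=\begin{cases}
\min\big\{1,\ \max_\Lambda\max\{d^s(\Lambda),d^u(\Lambda)\}\big\}&\text{if }\varphi\in\Hyp,\\
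1&\text{otherwise},
\end{cases}
\]
where $\Lambda$ runs over the basic sets in $\Omega(\varphi)$. This number vanishes exactly for Morse--Smale maps, and $D(\varphi)\ge\min\{1,\frac12\dim_H\Omega(\varphi)\}$ by Lemma~\ref{l:dim}.

\begin{ltheorem}\label{t:A}
For every $\eps\in(0,1)$ there is an open and dense subset of $\Diff^1(M)\times C^1(M;\R)$ on which either
\begin{enumerate}
\item $\varphi$ is Morse--Smale and $L(\varphi,f)$ is finite, or
\item $\htop(\varphi)>0$ and $\dim_H L(\varphi,f)\ge(1-\eps)D(\varphi)>0$.
\end{enumerate}
Hence generic data satisfy $\dim_H L(\varphi,f)\ge D(\varphi)$. In particular, for generic data, a spectrum of dimension less than one forces $\varphi$ to be hyperbolic.
\end{ltheorem}

Smooth maps are dense in $\Diff^1(M)$, so Theorem~\ref{t:A} contains the dichotomy of \cite{BMV}. Since $L(\varphi,f)\subset f(\Omega(\varphi))$, the dimension of the spectrum never exceeds $\min\{1,\dim_H\Omega(\varphi)\}$ when $f$ is $C^1$. One expects equality for typical data. This is true if $f$ is typical in the sense of measure. Below, \emph{almost every} refers to prevalence \cite{HSY}; see Section~\ref{ss:trees}.

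\begin{ltheorem}\label{t:B}
For every $\varphi$ in a residual subset of $\Diff^1(M)$ and almost every $f\in C^1(M;\R)$,
\[
\dim_H L(\varphi,f)=\min\{1,\dim_H\Omega(\varphi)\}.
\]
More precisely, exactly one of the following holds:
\begin{enumerate}
\item $\varphi$ is Morse--Smale and $L(\varphi,f)$ is finite;
\item $\varphi$ is hyperbolic and $0<\dim_H L(\varphi,f)=\dim_H\Omega(\varphi)\le1$;
\item $\dim_H\Omega(\varphi)>1$ and $L(\varphi,f)$ contains an interval.
\end{enumerate}
\end{ltheorem}

In the sense of Baire category the expected formula is false, and Theorem~\ref{t:A} is sharp.

\begin{ltheorem}\label{t:C}
If $M$ is a surface, then $\dim_H L(\varphi,f)=D(\varphi)$ for generic $(\varphi,f)\in\Diff^1(M)\times C^1(M;\R)$.
\end{ltheorem}

Thus a $C^1$-generic surface horseshoe contributes $\max\{d^s,d^u\}$, and not $\min\{1,d^s+d^u\}$. In contrast with \cite{MR}, its spectrum has zero Lebesgue measure even when $d^s+d^u>1$. The closest earlier result that we know is Moreira's theorem that regular Cantor sets have no $C^1$-stable intersections \cite{Mo11}. Like that theorem, ours rests on the fact that $C^1$-small perturbations can accumulate a large distortion.

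Two limitations should be stated. We do not know whether Theorem~\ref{t:C} holds when $\dim M\ge3$; the open case is that of hyperbolic maps with $0<D(\varphi)<1$. Also, our perturbations of $\varphi$ are small only in the $C^1$ topology, whereas \cite{BMV} obtains positive dimension near a transverse homoclinic point by a $C^\infty$-small perturbation.

Section~\ref{s:pre} collects the tools. Section~\ref{s:symb} locates large subsets of the spectrum of a subshift. In Section~\ref{s:data} we choose the data and prove the lower bounds, and in Section~\ref{s:upper} we prove the upper bound on surfaces. The theorems are deduced in Section~\ref{s:proofs}.

\section{Preliminaries}\label{s:pre}

We assume $\dim M\ge2$, since Morse--Smale maps are dense on the circle. Neighbourhoods and perturbations refer to the $C^1$ topology. The letters $c,C$ denote positive constants that may change from line to line.

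\subsection{Horseshoes and codes}

A \emph{basic set} is a transitive, locally maximal hyperbolic set. A \emph{horseshoe} is an infinite, totally disconnected basic set. Every infinite, totally disconnected, chain transitive hyperbolic set lies in a horseshoe \cite{An}. In particular, adding two heteroclinic orbits shows that two horseshoes of one basic set lie in a common horseshoe.

A horseshoe $\Lambda$ of $\varphi$ is coded by the shift $\sigma$ on the space $\Sigma$ of bi-infinite paths $\theta=(\theta_i)$ in a finite strongly connected graph. For $\psi$ near $\varphi$, the continuation $\Lambda_\psi$ is coded by a conjugacy $\pi_\psi:\Sigma\to\Lambda_\psi$ that depends continuously on $\psi$. We write $\pi=\pi_\varphi$. Each vertex $i$ has a \emph{rectangle} $\pi\{\theta_0=i\}$. The \emph{past} and the \emph{future} of $\theta$ are the paths $(\theta_i)_{i\le0}$ and $(\theta_i)_{i\ge0}$.

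A \emph{code} is a set $\cA$ of at least two loops with the same length and the same base vertex. We write $\cA^k$ for the code of $k$-fold concatenations. We denote by $Z\subset\Sigma$ the countable set of paths that are eventually periodic in both directions.

\subsection{Results from $C^1$ dynamics}

A horseshoe $K$ is \emph{affine} if a neighbourhood of $K$ has a chart in which $\varphi(z)-Az$ is locally constant near $K$, where $A$ is a diagonal matrix with distinct positive entries. We then write $\lambda$ for the largest eigenvalue of $A$ below $1$, and $w$ for the corresponding coordinate.

\begin{theorem}[Katok's approximation and Theorem B$'$ in \cite{ACW}]\label{t:acw}
Let $\varphi$ be $C^2$, let $\mu$ be an ergodic measure of positive entropy on a basic set $\Lambda$, and let $\delta>0$.
\begin{enumerate}
\item There is a horseshoe in $\Lambda$ with entropy greater than $h(\mu)-\delta$ and with a dominated splitting $\bigoplus E_i$ indexed by the distinct exponents $\chi_i$ of $\mu$. For some $n$, all unit vectors $v\in E_i$ satisfy $|\frac1n\log\|D\varphi^nv\|-\chi_i|\le\delta$.
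\item Some $\psi$ arbitrarily close to $\varphi$ has an affine horseshoe in $\Lambda_\psi$ with entropy greater than $h(\mu)-\delta$ and $|\log\lambda-\chi^s(\mu)|\le\delta$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Gourmelon \cite{Go}]\label{t:gour}
Let $(A_t)_{t\in[0,1]}$ be a path of hyperbolic linear cocycles over a periodic orbit, with $A_0=D\varphi$ and $\max_t\|A_t^{\pm1}-A_0^{\pm1}\|<\delta$. Then some $\delta$-perturbation of $\varphi$ has the same periodic orbit, with derivative $A_1$. The perturbation can be supported in any neighbourhood of the orbit, and it preserves the local stable and unstable manifolds outside that neighbourhood. In particular, a transverse homoclinic point can be preserved.
\end{theorem}

\begin{theorem}\label{t:gen}
A generic $\varphi\in\Diff^1(M)$ has the following properties.
\begin{enumerate}
\item A chain recurrence class that contains a periodic point is a homoclinic class \cite{BC}.
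\item If the homoclinic class of $p$ is not hyperbolic, there are periodic orbits homoclinically related to $p$ with an exponent arbitrarily close to $0$ \cite{Wa}.
\item If $\varphi$ is not a limit of maps with a homoclinic tangency, every class without periodic points is partially hyperbolic with one-dimensional centre, and all its invariant measures have centre exponent $0$ \cite{CSY}.
\item A partially hyperbolic chain transitive set with one-dimensional centre is a periodic orbit or a Hausdorff limit of non-trivial relative homoclinic classes \cite[Theorem B]{Cr}.
\end{enumerate}
\end{theorem}

\subsection{Stable and unstable dimensions}

The following lemma is standard. We include the proof because $\varphi$ is neither smooth nor conformal.

\begin{lemma}\label{l:dim}
Let $\Lambda$ be a basic set of $\varphi\in\Diff^1(M)$.
\begin{enumerate}
\item The numbers $d^s(\Lambda_\psi)$ and $d^u(\Lambda_\psi)$ are upper semicontinuous in $\psi$, and the upper box dimension of $\Lambda$ is at most $d^s(\Lambda)+d^u(\Lambda)$.
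\item If $\varphi$ is $C^2$, $0<\alpha<d^s(\Lambda)$ and $0<\beta<d^u(\Lambda)$, there is a horseshoe $\Lambda'$ with $d^s(\Lambda'_\psi)>\alpha$ and $d^u(\Lambda'_\psi)>\beta$ for all $\psi$ near $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\Lambda$ is infinite. Let $t>d^s(\Lambda)$ and $\gamma_n=\frac1n\log\|D\varphi^n|_{E^s}\|$. On the compact space of invariant measures, the upper semicontinuous functions $h(\mu)+t\int\gamma_{2^k}\,d\mu$ decrease to $h(\mu)+t\chi^s(\mu)<0$. So for some $n$ we have $\gamma_n<0$, and $t\gamma_n$ has negative pressure. This persists for nearby $\psi$ and implies $d^s(\Lambda_\psi)\le t$.

Take a fine Markov partition and a negative function $\gamma$, constant on rectangles and slightly larger than $\gamma_n$, such that $t\gamma$ still has negative pressure. For an admissible word $u$ put $\ell(u)=\exp\sum_i\gamma(u_i)$. Then $\sum_u\ell(u)^t<\infty$, so at most $Cr^{-t}$ words satisfy $cr<\ell(u)\le r$. Along an orbit segment with itinerary $u$, the derivative on the local stable manifold has norm at most $C\ell(u)$. To see this, cut the segment into pieces of length $n$ in each of the $n$ possible ways and average the logarithms of the resulting bounds. The same applies to $\varphi^{-1}$ with $t'>d^u(\Lambda)$. By the local product structure, $\Lambda$ is covered by $Cr^{-t-t'}$ cylinders of diameter at most $Cr$. This proves item 1.

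For item 2, apply Theorem~\ref{t:acw}(1) to measures that almost realize $d^s$ and $d^u$. The entropy and the bounds on $D\varphi^n$ persist under perturbation. Take for $\Lambda'$ a horseshoe containing the two horseshoes obtained.
\end{proof}

\subsection{Trees and almost every function}\label{ss:trees}

A property holds for \emph{almost every} $f\in C^1(M;\R)$ if it holds on a Borel set $\mathcal P$ for which some compactly supported probability measure $\nu$ satisfies $\nu(\mathcal P-f)=1$ for all $f$. Such sets are dense, and they are stable under countable intersections \cite{HSY}.

An \emph{$s$-tree} in a metric space is the image $E$ of a continuous map $p$ defined on $\{1,\dots,b\}^{\N}$ such that, for some $c>0$ and $\rho\in(0,1)$ with $b>\rho^{-s}$,
\[
d(p(\omega),p(\omega'))\ge c\rho^j\quad\text{whenever }\omega_j\ne\omega'_j.
\]
The map $p^{-1}$ is Lipschitz for the symbolic metric of ratio $\rho$, so $\dim_H E>s$.

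\begin{lemma}\label{l:ae}
Fix a compact set, a countable set and an $s$-tree $E$ in $M$, together with countably many non-zero tangent vectors. Almost every $f\in C^1(M;\R)$ has the following properties.
\begin{enumerate}
\item It has a unique maximum point on the compact set, it is injective on the countable set, and $df$ vanishes on none of the vectors.
\item $\dim_H f(E)\ge\min\{1,s\}$.
\item If $s\ge1$, then $f(E)$ contains an interval.
\end{enumerate}
\end{lemma}

\begin{proof}
All these conditions are Borel. Let $\iota:M\to\R^N$ be a smooth embedding and put $f_t=f+\langle t,\iota\rangle$. The maximum of $f_t$ on the compact set is convex in $t$. Where it is differentiable, its gradient equals $\iota(x)$ for every maximum point $x$, so that point is unique. The other conditions in item 1 exclude countably many hyperplanes of parameters. The set $f_t(E)$ is a rescaled orthogonal projection of $(f,\iota)(E)$ to the line spanned by $(1,t)$. Hence item 2 holds for almost every $t$ by the Marstrand--Mattila theorem \cite{Mat}.

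For item 3 we use a martingale argument in the style of Shmerkin and Suomala \cite{SS}. Fix $r\in(1/b,\rho)$. The cylinders $E_u\subset E$ with $|u|=k$ are at mutual distance at least $c\rho^k$. Choose smooth functions $\phi_u$, equal to $1$ on $E_u$, with $\|\phi_u\|_{C^1}\le C\rho^{-k}$ and with disjoint supports for each $k$. Let the $\xi_u$ be independent and uniform on $[-1,1]$, and set
\[
g_k=\sum_{1\le|u|\le k}r^{|u|}\xi_u\phi_u,\qquad g=\lim_{k\to\infty} g_k.
\]
The series converges in $C^1$, uniformly in $(\xi_u)$, so the law of $g$ has compact support. We show that for each fixed $f$ the set $(f+g)(E)$ almost surely contains an interval.

Let $q_k$ be the density of $\sum_{j>k}r^j\xi_j$, with the $\xi_j$ independent and uniform on $[-1,1]$. It is bounded by $Cr^{-k}$, is $Cr^{-2k}$-Lipschitz, and is supported in $[-Cr^k,Cr^k]$. With $\mu$ the uniform measure on the tree, define
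\[
W_k(y)=\int_E q_k\big(y-f(x)-g_k(x)\big)\,d\mu(x).
\]
Given the variables of the first $k$ levels, $W_{k+1}(y)$ is a sum of $b^{k+1}$ independent terms with values in $[0,C(br)^{-k}]$, and its mean is $W_k(y)$. By Bernstein's inequality,
\[
\mathbb P\big(|W_{k+1}(y)-W_k(y)|>k^{-2}(1+W_k(y))\big)\le2\exp\big(-ck^{-4}(br)^k\big).
\]
The $W_k$ are $Cr^{-2k}$-Lipschitz and are supported in a fixed interval. Apply the last bound on a grid of mesh $r^{3k}$ in that interval and use the Borel--Cantelli lemma. Almost surely, for all large $k$,
\[
\|W_{k+1}-W_k\|_\infty\le k^{-2}(1+\|W_k\|_\infty)+Cr^k.
\]
So $W_k$ converges uniformly to a continuous function of integral $1$. This function vanishes outside $(f+g)(E)$, because $W_k$ vanishes outside the $Cr^k$-neighbourhood of that compact set.
\end{proof}

\section{The Lagrange spectrum of a subshift}\label{s:symb}

As in \cite{MR,BMV}, we produce Lagrange values from orbits that make a single excursion to a high level. Let $\cB^-$ and $\cB^+$ be codes based at $o^-$ and $o^+$. Let $a=(a_{-m},\dots,a_{m'})$ be a path from $o^-$ to $o^+$. Keeping $a_0$ at time zero, put
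\[
E(\cB^-,a,\cB^+)=\{\cdots\xi_2\,\xi_1\,a\,\zeta_1\,\zeta_2\cdots:\ \xi_i\in\cB^-,\ \zeta_i\in\cB^+\}\subset\Sigma.
\]

\begin{proposition}\label{p:symb}
Let $\cA^\pm$ be codes. Let $F:\Sigma\to\R$ be continuous, injective on $Z$, and have a unique maximum point. For every large $k$ there are a point $z\in Z$ and codes $\cB^\pm\subset(\cA^\pm)^k$ with $\#\cB^\pm\ge(\#\cA^\pm)^k-Ck$, where $C$ does not depend on $k$, with the following property. There are segments $a=(z_{-m},\dots,z_{m'})$, with $m$ and $m'$ arbitrarily large, such that
\[
F'\big(E(\cB^-,a,\cB^+)\big)\subset L(\sigma,F')
\]
for every continuous $F'$ that is uniformly close to $F$.
\end{proposition}

\begin{proof}
Let $n^\pm$ be the lengths of the loops in $\cA^\pm$, let $e$ be a path from $o^+$ to $o^-$, and let $\theta^*$ be the maximum point. Put $R=2k(n^-+n^+)+|e|$. Obtain $\cB^\pm$ by removing from $(\cA^\pm)^k$ the loops that occur in $(\theta^*_{-R},\dots,\theta^*_R)$. Let $Y$ be the closure of the set of shifts of the paths
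\[
\cdots\zeta_2\,\zeta_1\,e\,\xi_1\,\xi_2\cdots,\qquad\zeta_i\in\cB^+,\ \xi_i\in\cB^-.
\]
Every segment of length $2R$ of a point of $Y$ contains a loop of $\cB^-\cup\cB^+$. So $\theta^*\notin Y$, and $\max_YF<\max F$.

Fix $\xi_*\in\cB^-$ and $\zeta_*\in\cB^+$. The paths that repeat $\xi_*$ far to the left and $\zeta_*$ far to the right are dense. Choose one of them, $z$, with $F(z)>\max_YF$. It is not periodic, and its orbit accumulates only on $Y$. As $F$ is injective on $Z$, we may shift $z$ so that, for some $\delta>0$,
\[
F(z)-4\delta>t:=\max\Big\{\max_YF,\ \sup_{i\ne0}F(\sigma^iz)\Big\}.
\]
Choose $l$ so that $F$ differs by less than $\delta$ at paths that agree on $[-l,l]$. Let $a$ be any segment of $z$ that contains $[-l,l]$, begins with at least $2l+1$ copies of $\xi_*$, and ends with at least $2l+1$ copies of $\zeta_*$. Suppose $\|F'-F\|_\infty<\delta$.

Given $\theta=\cdots\xi_1\,a\,\zeta_1\cdots$ in $E(\cB^-,a,\cB^+)$, take a path $\tilde\theta$ whose future is the concatenation of
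\[
\xi_j\cdots\xi_1\,a\,\zeta_1\cdots\zeta_j\,e,\qquad j=1,2,\dots
\]
Along the times corresponding to $a_0$, the shifts of $\tilde\theta$ converge to $\theta$, and $F'(\theta)>F(z)-2\delta$. At any other large time, the window of radius $l$ lies in a copy of $a$ or occurs in $Y$. So at those times $F'<t+2\delta<F'(\theta)$. Hence $\limsup_i F'(\sigma^i\tilde\theta)=F'(\theta)$.
\end{proof}

\section{Choice of the data}\label{s:data}

\subsection{Separated codes}

A code $\cA$ is \emph{$\alpha$-separated in the past} for $\psi$ if there are $c>0$ and $\rho\in(0,1)$, with $\#\cA>\rho^{-\alpha}$, such that
\begin{equation}\label{e:sep}
d(\pi_\psi\theta,\pi_\psi\theta')\ge c\rho^j
\end{equation}
whenever $\theta$ and $\theta'$ have pasts $\cdots\xi_2\xi_1$ and $\cdots\xi_2'\xi_1'$ made of loops of $\cA$, with $\xi_j\ne\xi'_j$. Separation \emph{in the future} is defined by reversing time.

We first spread the horseshoe along its weakest contracting direction. Perturbing translations for this purpose is an idea from the constructions of blenders in \cite{MS,ACW}.

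\begin{lemma}\label{l:affine}
Let $\varphi$ be $C^2$, let $\Lambda$ be a basic set, and let $0<\alpha<\min\{1,d^s(\Lambda)\}$. Some $\psi$ arbitrarily close to $\varphi$ has an affine horseshoe $K\subset\Lambda_\psi$ with $\dim_Hw(K)>\alpha$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:acw}(2) we may assume that $\varphi$ has an affine horseshoe $K$ with $\htop(\varphi|_K)>\alpha|\log\lambda|$. Code $K$ so finely that $\varphi(z)-Az$ is constant near each rectangle, and that every loop $u$ at some vertex $o$ satisfies $\lambda^{|u|}<1/3$. A small rectangle around a non-periodic point provides such a vertex. The number of loops at $o$ grows at the rate $\htop(\varphi|_K)$. Hence there is a finite set $\mathcal F$ of first-return loops at $o$ with $\sum_{u\in\mathcal F}\lambda^{\alpha|u|}>1$.

The sets of points whose future begins with $u\in\mathcal F$ are pairwise disjoint, and they are open and closed in $K$. Using bump functions that are locally constant near $K$, add to $\varphi$ a translation by $t_u$ in the $w$ direction near each of these sets. For small $t=(t_u)$ the continuation $K_t$ is affine, with the same matrix $A$. Following the loop $u$ acts on the coordinate $w$ by
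\[
w\mapsto\lambda^{|u|}w+a_u+\lambda^{|u|-1}t_u,
\]
where $a_u$ does not depend on $t$. So $w(K_t)$ contains the attractor of these similarities. Their similarity dimension $s$ exceeds $\alpha$, and their ratios are less than $1/3$. By Falconer's theorem \cite{Fa}, the attractor has dimension $\min\{1,s\}>\alpha$ for Lebesgue almost every $t$.
\end{proof}

In the chart of an affine horseshoe, write $v=(v^u,v^w,v^{ss})$ for the expanding, weakest contracting and remaining components of a vector. We use the maximum norm.

\begin{lemma}\label{l:cone}
Let $\Lambda$ be a horseshoe of $\varphi$ containing an affine horseshoe $K$ with $\dim_Hw(K)>\alpha>0$. Then $\Lambda$ has a code $\cA$ that is $\alpha$-separated in the past, with the same constants, for all $\psi$ near $\varphi$.

If $\Lambda=K$, then for each $\eps\in(0,1)$ the following also holds when $m$ is large and $\psi$ is close enough to $\varphi$. If $\theta$ and $\theta'$ as in \eqref{e:sep} have the same future, then $v=\psi^m\pi_\psi\theta-\psi^m\pi_\psi\theta'$ satisfies $|v^u|,|v^{ss}|\le\eps|v^w|$.
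\end{lemma}

\begin{proof}
We may refine the coding, using the blocks $(\theta_{i-2l},\dots,\theta_i)$ as vertices and $\psi^{-l}\circ\pi_\psi$ as the conjugacy. Indeed, a code of the refined graph projects injectively to a code of the original one, and only the constants change. So assume that each rectangle meeting $K$ lies in the interior of a ball $B_i$ of the chart on which $\varphi(z)=Az+b_i$. Call these vertices \emph{good}. If the past of $\theta$ uses only good vertices, then
\[
w(\pi\theta)=\sum_{k\ge1}\lambda^{k-1}w(b_{\theta_{-k}}).
\]
For two such paths that agree on $[-n,0]$, these values differ by at most $C_1\lambda^n$.

Take $\alpha<\alpha'<\dim_Hw(K)$. For large $n$ there are $\lambda^{-\alpha'n}$ points of $K$ whose $w$-coordinates are pairwise at least $3C_1\lambda^n$ apart. A fixed proportion of their itineraries on $[-n,0]$ have the same first vertex $o'$ and the same last vertex $o$. Precede these by a path of good vertices from $o$ to $o'$ of bounded length, which exists because $K$ is transitive. For $n$ large this gives a code $\cA$ of length $n'=n+O(1)$ with $\#\cA>\lambda^{-\alpha n'}$. If two paths have pasts made of loops of $\cA$ and $\xi_1\ne\xi_1'$, their $w$-coordinates differ by at least $2\gamma:=C_1\lambda^n$. Fix this code.

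Let $\eta>0$ be small. For $\psi$ near $\varphi$, the last difference is at least $\gamma$, the good rectangles remain in the balls $B_i$, and $\|D\psi-A\|\le\eta$ on these balls. Take $\theta,\theta'$ as in \eqref{e:sep}, with $j$ minimal. Put $i_0=-(j-1)n'$ and $v_i=\psi^i\pi_\psi\theta-\psi^i\pi_\psi\theta'$. Then $|v^w_{i_0}|\ge\gamma$, and
\begin{equation}\label{e:lin}
|v_{i+1}-Av_i|\le\eta|v_i|\qquad(i_0\le i<0).
\end{equation}
Write $N_i=\max\{|v_i^u|,|v_i^w|\}$ and $r_i=|v_i^{ss}|/N_i$. We have $r_{i_0}\le\kappa$ for some $\kappa\ge1$ that depends only on $\gamma$ and the chart. Let $\lambda'<\lambda$ be the norm of $A$ on the $ss$ coordinates. If $r_i\le\kappa$, then \eqref{e:lin} gives
\begin{equation}\label{e:rec}
N_{i+1}\ge(\lambda-\kappa\eta)N_i,\qquad r_{i+1}\le\frac{\lambda'r_i+\kappa\eta}{\lambda-\kappa\eta}.
\end{equation}
For small $\eta$ the bound $r_i\le\kappa$ therefore propagates, and $|v_0|\ge\gamma(\lambda-\kappa\eta)^{(j-1)n'}$. This is \eqref{e:sep} with $\rho=(\lambda-\kappa\eta)^{n'}$, and $\#\cA>\rho^{-\alpha}$ if $\eta$ is small.

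Now let $\Lambda=K$ and suppose that the futures agree. Then \eqref{e:lin} holds for all $i\ge i_0$. By \eqref{e:rec}, $r_m\le\eps$ when $m$ is large and $\eta$ is small. For small $\eta$, \eqref{e:lin} also preserves the cone $\{|v^u|\ge\eps|v|\}$ and uniformly expands $v^u$ in it. Since the $v_i$ are bounded, $|v_m^u|<\eps|v_m|$. Thus $|v_m|=|v_m^w|$, and the last assertion follows.
\end{proof}

\subsection{Lower bounds for the spectrum}

\begin{proposition}\label{p:open}
Let $\varphi$ be $C^2$, let $\Lambda$ be a basic set, and let $0<\alpha<1$ with $\alpha<\max\{d^s(\Lambda),d^u(\Lambda)\}$. For any $f\in C^1(M;\R)$, every neighbourhood of $(\varphi,f)$ contains a non-empty open set of pairs $(\psi,f')$ with $\htop(\psi)>0$ and $\dim_HL(\psi,f')>\alpha$.
\end{proposition}

\begin{proof}
Suppose $\alpha<d^s(\Lambda)$. The other case is symmetric, because Proposition~\ref{p:symb} treats past and future alike. After a perturbation, Lemmas~\ref{l:affine} and~\ref{l:cone} give an affine horseshoe $K$ and a code $\cA$ of $K$, with constant $\rho$. By Lemma~\ref{l:ae}(1) we may assume that $F=f\circ\pi$ satisfies the hypotheses of Proposition~\ref{p:symb}, and that $\partial f/\partial w\ne0$ on $\pi(Z)$.

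Apply that proposition with $\cA^\pm=\cA$ and with $k$ so large that $\#\cB^->\rho^{-k\alpha}$. Let $E'\subset E(\cB^-,a,\cB^+)$ be obtained by fixing all the loops $\zeta_i$. Choose $\eps$ small in terms of $df(\pi z)$, then choose $a$ long, and then take $(\psi,f')$ close to $(\varphi,f)$. Then $f'(\pi_\psi E')\subset L(\psi,f')$, and $\pi_\psi E'$ lies in a small ball around $\pi z$.

Let $\theta,\theta'\in E'$ have different $j$-th loops from $\cB^-$, and put $v=\pi_\psi\theta-\pi_\psi\theta'$. Lemma~\ref{l:cone}, applied to $\sigma^{-m}\theta$ and $\sigma^{-m}\theta'$, gives $|v^u|,|v^{ss}|\le\eps|v^w|$ and $|v^w|\ge c\rho^{kj}$. By the mean value theorem,
\[
|f'(\pi_\psi\theta)-f'(\pi_\psi\theta')|\ge\frac12\Big|\frac{\partial f}{\partial w}(\pi z)\Big|\,|v^w|\ge c'\rho^{kj}.
\]
So $L(\psi,f')$ contains an $\alpha$-tree. The entropy is positive because $K$ persists.
\end{proof}

\begin{proposition}\label{p:prev}
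Let $\varphi$ be $C^2$, let $\Lambda$ be a basic set, and let $0<\alpha<\min\{1,d^s(\Lambda)\}$ and $0<\beta<\min\{1,d^u(\Lambda)\}$. Every neighbourhood of $\varphi$ contains a non-empty open set of maps $\psi$ with the following properties. First, $\dim_H\Omega(\psi)>\alpha+\beta$. Second, for almost every $f$ we have $\dim_HL(\psi,f)\ge\min\{1,\alpha+\beta\}$, and $L(\psi,f)$ contains an interval if $\alpha+\beta\ge1$.
\end{proposition}

\begin{proof}
Take the horseshoe $\Lambda'$ of Lemma~\ref{l:dim}(2). Lemmas~\ref{l:affine} and~\ref{l:cone} give an open set of maps for which $\Lambda'$ has a code $\cA^-$ that is $\alpha$-separated in the past. Apply the same lemmas to the inverse of a $C^2$ map in this set. We obtain a smaller open set on which there is also a code $\cA^+$ that is $\beta$-separated in the future. Fix $\psi$ in it, and let $\rho_\pm$ be the two constants.

Consider the countable family of sets $E=\pi_\psi E(\cB^-,a,\cB^+)$ with
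\[
\cB^\pm\subset(\cA^\pm)^k,\qquad\#\cB^->\rho_-^{-k\alpha},\qquad\#\cB^+>\rho_+^{-k\beta}.
\]
Each of them is an $(\alpha+\beta)$-tree. To see this, let $\rho$ be small and put $m_\pm=\lfloor\log\rho/(k\log\rho_\pm)\rfloor$. Regard $m_-$ consecutive loops on the left together with $m_+$ consecutive loops on the right as one symbol. For small $\rho$ there are more than $\rho^{-\alpha-\beta}$ symbols. Points whose $j$-th symbols differ are at distance at least $c\rho^j$, by \eqref{e:sep} and because fixed iterates of $\psi$ are bi-Lipschitz.

In particular $\dim_H\Omega(\psi)>\alpha+\beta$. Almost every $f$ satisfies items 2 and 3 of Lemma~\ref{l:ae} for all these trees at once. By item 1, we may also assume that $f\circ\pi_\psi$ satisfies the hypotheses of Proposition~\ref{p:symb}. That proposition, with $k$ large, gives one tree of the family with $f(E)\subset L(\psi,f)$.
\end{proof}

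\begin{remark}
Since $\varphi^{\pm1}$ are Lipschitz, any code is $\alpha$-separated in both directions for some $\alpha>0$. So the last two paragraphs show, with no perturbation, that \emph{every} $C^1$ diffeomorphism with a transverse homoclinic point has $\dim_HL(\varphi,f)>0$ for almost every $f$.
\end{remark}

\subsection{Thick horseshoes away from hyperbolicity}

\begin{lemma}\label{l:weak}
Let $\cU\subset\Diff^1(M)\setminus\Hyp$ be open and non-empty, and let $\eta>0$. Some map in $\cU$ has a periodic saddle with a transverse homoclinic point and a Lyapunov exponent in $(-\eta,\eta)$.
\end{lemma}

\begin{proof}
Suppose first that some map in $\cU$ has a homoclinic tangency. We use Ma\~n\'e's argument on small angles \cite{Ma}. An arbitrarily small change of the derivative at one point of the tangency orbit makes the intersection transverse, with an arbitrarily small angle. This orbit then lies in a horseshoe. Hence there is a periodic point $q$ of the horseshoe, of large period $\tau$, with unit vectors $v^s\in E^s(q)$ and $v^u\in E^u(q)$ such that $e=v^u-v^s$ is as small as we like. We may assume that $A=D\varphi^\tau(q)$ satisfies $\|A|_{E^s}\|,\|A^{-1}|_{E^u}\|\le1/10$.

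The vector $x=(I-A)^{-1}e$ has norm at least $10/11-1/9$, so $|Ax|=|x-e|\ge1/2$. Choose a linear map $P$ with $P(Ax)=e$ and $\|P\|\le2|e|$. Then $(I+P)Ax=x$. Compose the derivative at $\varphi^{-1}(q)$ with $I+tP$. The resulting cocycle loses hyperbolicity at a first time $t_0\in(0,1]$. Theorem~\ref{t:gour}, applied up to a time slightly less than $t_0$, gives the required saddle.

Now suppose that no map in $\cU$ has a tangency, and take $\varphi\in\cU$ as in Theorem~\ref{t:gen}. Hyperbolic chain recurrence classes are isolated, so if all classes were hyperbolic, $\varphi$ would be hyperbolic. Take a non-hyperbolic class. If it contains a periodic point, it is a non-trivial homoclinic class, and Theorem~\ref{t:gen}(2) gives the saddle. Otherwise, by items 3 and 4, arbitrarily small neighbourhoods of the class contain periodic orbits with transverse homoclinic points. Any limit of the corresponding periodic measures is supported on the class. The centre bundle is continuous and one-dimensional, so their centre exponents tend to $0$.
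\end{proof}

\begin{proposition}\label{p:thick}
Let $\cU\subset\Diff^1(M)\setminus\Hyp$ be open and non-empty. There is $\beta>0$ such that, for every $\alpha<1$, some $C^\infty$ map in $\cU$ has a horseshoe with $\max\{d^s,d^u\}>\alpha$ and $\min\{d^s,d^u\}>\beta$.
\end{proposition}

\begin{proof}
\emph{Step 1: a normal form.} We may assume that $\|D\psi^{\pm1}\|$ is bounded on $\cU$. Apply Lemma~\ref{l:weak} in a smaller open set, with $\eta$ so small that the perturbations of size $O(\eta)$ made below stay in $\cU$. Let $q$ be the saddle and $\tau$ its period. Reversing time if necessary, assume that the small exponent is negative. After an arbitrarily small perturbation, the stable eigenvalues of largest modulus are one simple real eigenvalue or one simple complex pair. Fix linear coordinates on $T_qM=E^c\oplus E^{ss}\oplus E^u$ in which $D\varphi^\tau(q)$ is
\begin{equation}\label{e:nf}
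(x,y,z)\mapsto(\lambda Ox,A_1y,A_2z),\qquad\|A_1\|<\lambda<1,\quad\|A_2^{-1}\|<1,
\end{equation}
with $O$ orthogonal and $\dim E^c\le2$. The variable $y$ may be absent.

Multiply the derivative along the orbit by $e^t$, with $0\le t<|\log\lambda|/\tau$, and apply Theorem~\ref{t:gour}. At a cost $O(\eta)$, and without changing the coordinates, we obtain $\lambda=e^{-\chi}$ with $\chi>0$ as small as we like. Fix $\chi$ so small that a perturbation near $q$ of size $O(\chi)$ in these coordinates has size at most $\eta$.

The remaining perturbations of this step are arbitrarily small; compare \cite{BDP}. Make $\varphi$ smooth, with $\varphi^\tau$ equal to \eqref{e:nf} in a chart around $q$. By a translation near one point, make the forward tail of the homoclinic orbit satisfy $x\ne0$. Along this orbit, transport $E^u$ and $E^c\oplus E^u$ from the far past, and transport $E^{ss}$ and $E^c\oplus E^{ss}$ from the far future. After perturbing the derivative at one point, the two flags are transverse. They then define an invariant splitting along the orbit, which by domination converges to $E^c\oplus E^{ss}\oplus E^u$ at both ends. Changing the derivative at one far point on each tail makes the splitting equal to $E^c\oplus E^{ss}\oplus E^u$ on both tails. Finally, make the map affine near the finitely many points in between.

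We obtain a small box $U=\{|x|,|y|,|z|<r_0\}$ on which $\varphi^\tau$ is given by \eqref{e:nf}, and which is disjoint from $\varphi^i(U)$ for $0<i<\tau$. We also obtain homoclinic points $p^-=(0,0,z_0)$ and $p^+=\varphi^k(p^-)=(x_0,y_0,0)$ in $U$, with $x_0\ne0$. The iterates between them lie outside $U$, and near $p^-$
\[
\varphi^k(x,y,z)=\big(x_0+T_0x,\ y_0+T_1y,\ T_2(z-z_0)\big)
\]
with invertible matrices $T_i$.

\emph{Step 2: slowing down the centre.} Fix $\kappa\in(\|A_2^{-1}\|,1)$ and $r'\in(|y_0|,r_0)$. Choose a bump function $\vartheta(y,z)$ that equals $1$ on $\{|y|\le r',|z|\le\kappa|z_0|\}$ and has compact support in $\{|y|<r_0,|z|<|z_0|\}$. Let $P=\{|x|,|y|,|z-z_0|\le r_1\}$, with $r_1$ small, and let $J=\{x_0+T_0x:|x|\le r_1\}$. We may assume that $|x_0|/2\le|x|<r_0$ on $J$.

Choose $n_1$ so that, for $n\ge n_1$, the three maps
\begin{equation}\label{e:three}
x\mapsto(\lambda O)^n(x_0+T_0x),\qquad y\mapsto A_1^n(y_0+T_1y),\qquad z\mapsto z_0+T_2^{-1}A_2^{-n}z
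\end{equation}
contract the corresponding factors of $P$ into themselves. Then fix $r_2>0$ very small in terms of all the previous data. In particular, $r_2\|\nabla\vartheta\|_\infty\le1$ and $4r_2<\lambda^{n_1+1}|x_0|$.

Let $\omega$ be a fixed bump function supported in $(1/8,1)$ and equal to $1$ on $[1/4,1/2]$. For $0<\delta<\chi r_2$ put
\[
\nu(r)=\big(1-\omega(r/r_2)\big)\chi r+\omega(r/r_2)\,\delta.
\]
Let $\Phi^t$ be the flow of the radial field $-\nu(|x|)x/|x|$ on $E^c$. The derivative of this field is $O(\chi)$, with an absolute constant, and $\Phi^1(x)=\lambda x$ for $|x|\ge2r_2$. Define $\psi=\varphi\circ H$, where $H$ is the identity outside $U$ and
\[
H(x,y,z)=\big(x+\vartheta(y,z)(\lambda^{-1}\Phi^1(x)-x),\ y,\ z\big)\quad\text{on }U.
\]
Then $\|DH-I\|=O(\chi)$, so $\psi\in\cU$ for all $\delta$. Put
\[
R_n(x,y,z)=\big(O^n\Phi^n(x_0+T_0x),\ A_1^n(y_0+T_1y),\ A_2^nT_2(z-z_0)\big).
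\]
Suppose that $p$ and $R_n(p)$ lie in $P$. As $r_1$ is small, the first $k$ steps of the orbit of $p$ are not affected by $H$, and its next $n$ visits to $U$ lie in $\{\vartheta=1\}$. So $R_n(p)=\psi^{k+n\tau}(p)$, and this is the first return of $p$ to $P$.

\emph{Step 3: the horseshoe.} Let $\cN$ be the set of $n$ with $\Phi^n(J)\subset\{r_2/4\le|x|\le r_2/2\}$. Crossing this region takes time $r_2/(4\delta)$, whereas the entrance times of the points of $J$ differ by an amount bounded independently of $\delta$. So $\#\cN\ge c/\delta$ for small $\delta$. Every $n\in\cN$ exceeds $n_1+1$.

For $n\in\cN$ and $x\in J$, the singular values of $D\Phi^n(x)$ are
\[
\frac{\nu(|\Phi^nx|)}{\nu(|x|)}=\frac{\delta}{\chi|x|}\qquad\text{and, if }\dim E^c=2,\qquad\frac{|\Phi^nx|}{|x|}.
\]
Both lie in $[c\delta,2r_2/|x_0|]$. Hence the first component of $R_n$ contracts $\{|x|\le r_1\}$ into itself, and its derivative has conorm at least $c\delta$. For $n=n_1$ and $n=n_1+1$, this component is still the first map in \eqref{e:three}.

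The branches $R_n$ with $n\in\cN\cup\{n_1,n_1+1\}$ are products of two contractions and an expansion, and they have distinct return times. They therefore define a transitive hyperbolic Cantor set of $\psi$ on which the first return to $P$ is a full shift. Take a horseshoe containing this set.

The two branches $n_1$ and $n_1+1$ show that its entropy is at least $\log2/(k+(n_1+1)\tau)$. Since $\|D\psi^{\pm1}\|$ is bounded, $d^s$ and $d^u$ exceed some $\beta>0$ independent of $\delta$. Now take the uniform Bernoulli measure on the branches in $\cN$. It induces an ergodic measure $\mu$ of $\psi$. If $\bar\tau$ is the mean return time, then $h(\mu)=\bar\tau^{-1}\log\#\cN$ by Abramov's formula, and $\chi^s(\mu)\ge\bar\tau^{-1}\log(c\delta)$. Thus
\[
d^s\ge\frac{\log(c/\delta)}{\log(1/(c\delta))}\longrightarrow1\qquad\text{as }\delta\to0.\qedhere
\]
\end{proof}

\section{An upper bound on surfaces}\label{s:upper}

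In this section $M$ is a surface and $0<s<1$. By Lemma~\ref{l:dim}, the set $\Hyp_s=\{\varphi\in\Hyp:D(\varphi)<s\}$ is open. For $\varphi\in\Hyp_s$, the slices of the basic sets have dimension less than one, so the infinite basic sets are horseshoes. Let $\Lambda_\varphi$ be their union, and put
\[
X(\varphi,f)=\{p\in\Lambda_\varphi:f(\varphi^jp)\le f(p)\text{ for all }j\in\Z\}.
\]
Each Lagrange value is the maximum of $f$ on an $\omega$-limit set. So, apart from finitely many values, $L(\varphi,f)\subset f(X(\varphi,f))$. The compact set $X(\varphi,f)$ is upper semicontinuous in $(\varphi,f)\in\Hyp_s\times C^0(M;\R)$. We write $\cH^s$ for Hausdorff measure and $\cH^s_\infty$ for Hausdorff content.

\begin{proposition}\label{p:upper}
For each $\eps>0$, the condition $\cH^s_\infty\big(f(X(\varphi,f))\big)<\eps$ is open and dense in $\Hyp_s\times C^1(M;\R)$.
\end{proposition}

The idea is to move the stable and unstable Cantor sets into one set whose sum with itself is small. This takes a large but bounded distortion. The set $X$ is almost disjoint from its iterates, so the distortion can be spread over many of them.

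We consider compact sets $K\subset\R$ with the following property:
\begin{equation}\label{e:count}
\begin{gathered}
\text{for }0<r\le R,\text{ an interval of length }R\text{ contains at most }C_0(R/r)^d\\
\text{points of }K\text{ at mutual distance at least }r.
\end{gathered}
\end{equation}
The \emph{$r$-clusters} of $K$ are the pieces obtained by cutting $K$ at all gaps longer than $r$. A cluster of diameter $R\ge r$ contains at least $R/(2r)$ points at mutual distance at least $r$. So if $d<1$, every $r$-cluster has diameter at most $C_1r$, where $C_1\ge1$ depends only on $C_0$ and $d$.

\begin{lemma}\label{l:compress}
Given $C_0$ and $0<d<s$, there are $\rho\in(0,1)$, $Q>1$ and a compact set $S\subset\R$ with $\cH^s(S+S)=0$ for which the following holds. For every $K$ satisfying \eqref{e:count} and every $m\ge1$, there is an increasing $Q$-bi-Lipschitz map $G:\R\to\R$ with $|G-\id|\le Q\rho^m$ and $G(K)\subset\rho^m(\Z+S)$.
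\end{lemma}

\begin{proof}
Choose $\rho$ so small that $b=\lceil C_0(C_1/\rho)^d\rceil$ satisfies $b\rho\le1/4$ and $2b<\rho^{-s}$. Let
\[
S=\Big\{\sum_{j\ge1}a_j\rho^j:a_j\in\{0,\dots,b-1\}\Big\}\subset[0,1/2].
\]
Points of $S+S$ have fewer than $2b$ possible digits, so $\cH^s(S+S)=0$.

A $\rho^{j-1}$-cluster contains at most $b$ $\rho^j$-clusters. Number them $0,1,\dots$ from left to right, and let $a_j(x)$ be the number of the one containing $x\in K$. Let $x^*$ be the leftmost point of the $\rho^m$-cluster of $x$, and define
\[
G(x)=\rho^m\lfloor\rho^{-m}x^*\rfloor+\sum_{j>m}a_j(x)\rho^j.
\]
Then $G(x)\in\rho^m(\Z+S)$ and $|G(x)-x|\le(C_1+2)\rho^m$.

Let $x<y$ be points of $K$. If they are first separated by the $\rho^j$-clusters, with $j>m$, then
\[
\rho^j<y-x\le C_1\rho^{j-1}\qquad\text{and}\qquad\rho^j/2\le G(y)-G(x)\le\rho^{j-1}.
\]
If they lie in different $\rho^m$-clusters, then $y-x>\rho^m$ and $G(y)-G(x)\ge\rho^m/2$, and these two differences are within $2(C_1+2)\rho^m$ of each other. In both cases $(G(y)-G(x))/(y-x)$ lies between positive constants independent of $m$. Extend $G$ affinely across the gaps, and with slope $1$ outside the convex hull of $K$.
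\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:upper}]
Openness follows from the semicontinuity of $X$. For density we may assume that $\varphi$ is $C^\infty$ and that $\Lambda=\Lambda_\varphi$ is non-empty. Put $d=D(\varphi)<s$.

The stable and unstable laminations extend to $C^1$ foliations near $\Lambda$, and the slices are regular Cantor sets \cite[Chapter 4 and Appendix 1]{PT}. Hence $\Lambda$ is covered by finitely many disjoint $C^1$ charts in which it is a product of two compact subsets of $\R$. The coordinate directions are $E^s$ and $E^u$ at points of $\Lambda$. By bounded distortion, the factors satisfy \eqref{e:count}.

\emph{Step 1: preparing $f$.} Products of $r$-clusters have diameter $O(r)$ and are at mutual distance at least $r$. Near each of them, replace $f$ by its first-order Taylor polynomial, cutting off within distance $r/3$. As $r\to0$ this change is $C^1$-small. So we may assume that $\Lambda$ is covered by disjoint open rectangles $R_i$, with $\Lambda\cap R_i=K_i\times K_i'$ and $f=a_ix+b_iy+c_i$ on $R_i$. The coefficients can be varied freely in a small cube.

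We claim that for Lebesgue almost every choice of coefficients, each set
\[
T_k=\{p\in\Lambda:f(\varphi^kp)=f(p)\},\qquad k\ge1,
\]
has $\cH^s(T_k)=0$. The map $\varphi^k$ has finitely many fixed points. On a compact subset of $\Lambda$ that avoids them, $f(\varphi^kp)-f(p)$ is a linear form in the coefficients with norm bounded below, and it is Lipschitz in $p$. So a ball of radius $t$ centred in this subset meets $T_k$ with probability $O(t)$. The subset is covered by $O(t^{-2s})$ such balls, by Lemma~\ref{l:dim}. The expected $s$-content of its intersection with $T_k$ is therefore $O(t^{1-s})$, which tends to $0$. This proves the claim.

Fix such coefficients, with all $a_ib_i\ne0$. After an affine change of each coordinate, $f=x+y$ on every $R_i$. Property \eqref{e:count} is unaffected. Let $\rho$, $Q$ and $S$ be given by Lemma~\ref{l:compress}.

\emph{Step 2: a tower.} Let $N$ be large compared with $Q^2$. Choose an open set $W\supset f(T_1\cup\dots\cup T_{2N})$ with $\cH^s_\infty(W)<\eps/2$. Put $X_0=X(\varphi,f)\setminus f^{-1}(W)$. Two points of $X(\varphi,f)$ on one orbit have the same value of $f$. So the compact sets $\varphi^k(X_0)$, $|k|\le N$, are pairwise disjoint.

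Choose an open neighbourhood $V\subset\bigcup R_i$ of $X_0$ such that the sets $\varphi^k(V)$, $|k|\le N$, are pairwise disjoint. Take it so small that, on $V$ and for $|k|\le N$, the angle between $D\varphi^k\partial_x$ and $D\varphi^k\partial_y$ is at least half the minimal angle between $E^s$ and $E^u$. Let $\vartheta:M\to[0,1]$ be smooth, compactly supported in $V$, and equal to $1$ on an open set $V_0\supset X_0$. From now on only $m$ varies, and $o(1)$ refers to $m\to\infty$.

\emph{Step 3: the conjugacy.} Apply Lemma~\ref{l:compress} to each $K_i$ and $K_i'$. The sum of the two images is a compact subset of $\rho^m(\Z+S+S)$, so it has zero $\cH^s$-measure. Mollifying the maps slightly, we obtain smooth maps $G_i,G_i'$ with derivatives in $[Q^{-1},Q]$, within $2Q\rho^m$ of the identity, such that
\begin{equation}\label{e:small}
\cH^s_\infty\Big(\bigcup_i\big(G_i(K_i)+G_i'(K_i')\big)\Big)<\eps/2.
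\end{equation}
Let $G=G_i\times G_i'$ on $R_i$. For $t\in[0,1]$ put $g_t=\id+t\vartheta(G-\id)$ in the charts, and $g_t=\id$ outside $V$. Then
\[
Dg_t=I+t\vartheta(DG-I)+o(1),
\]
and the main term is diagonal with entries in $[Q^{-1},Q]$. For large $m$, $g_t$ is thus a local diffeomorphism uniformly close to the identity. Hence it is a diffeomorphism, and it preserves $V$.

Put $t_k=1-|k|/N$. Define $h=\varphi^kg_{t_k}\varphi^{-k}$ on $\varphi^k(V)$ for $|k|\le N$, and $h=\id$ elsewhere. Let $\psi=h\varphi h^{-1}$. For $-N\le k<N$ we have
\[
\psi=\varphi\circ(\varphi^k\gamma_k\varphi^{-k})\ \text{ on }\varphi^k(V),\qquad\gamma_k=g_{t_{k+1}}g_{t_k}^{-1},
\]
and elsewhere $\psi=\varphi$. The map $\gamma_k$ tends uniformly to the identity. Up to $o(1)$, its derivative is diagonal with entries within $Q^2/N$ of $1$. So, up to $o(1)$, the derivative of $\varphi^k\gamma_k\varphi^{-k}$ has these same eigenvalues, with eigendirections $D\varphi^k\partial_x$ and $D\varphi^k\partial_y$. By the choice of $V$, the $C^1$ distance from $\psi$ to $\varphi$ is at most $CQ^2/N+o(1)$, with $C$ independent of $N$. This is as small as we like.

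Finally, $f(X(\psi,f))=(f\circ h)(X(\varphi,f\circ h))$, and $f\circ h\to f$ uniformly. There is an open set $W'$ with compact closure in $W$ such that $X(\varphi,f)\subset V_0\cup f^{-1}(W')$. By semicontinuity, the same inclusion holds for $X(\varphi,f\circ h)$ when $m$ is large. On $f^{-1}(W')$ the function $f\circ h$ takes values in $W$, for large $m$. On $V_0\cap R_i$ it equals $G_i(x)+G_i'(y)$. Together with \eqref{e:small}, this gives $\cH^s_\infty(f(X(\psi,f)))<\eps$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\subsection*{Proof of Theorem~\ref{t:A}}

It suffices to find, inside any non-empty open set $\cU\times\mathcal V$ of data, a non-empty open set on which the dichotomy holds.

If $\cU\cap\Hyp=\varnothing$, then $D=1$ on $\cU$. Apply Propositions~\ref{p:thick} and~\ref{p:open} with $\alpha=1-\eps$.

Otherwise choose a $C^2$ map $\varphi\in\cU\cap\Hyp$. If $\Omega(\varphi)$ is finite, all nearby maps are Morse--Smale, and their spectra are finite. If it is infinite, choose $\alpha$ with $(1-\eps)D(\varphi)<\alpha<D(\varphi)$. By Lemma~\ref{l:dim}(1), we have $0<(1-\eps)D(\psi)<\alpha$ for $\psi$ near $\varphi$. Proposition~\ref{p:open} gives the required open set.

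The assertion about generic data follows by intersecting over $\eps=1/j$, $j\ge2$.\qed

\subsection*{Proof of Theorem~\ref{t:B}}

The boundary of $\Hyp$ is nowhere dense, so we may work separately in $\Hyp$ and in the interior of its complement.

Let $\cU$ be a non-empty open set disjoint from $\Hyp$. Take $\beta<1$ as in Proposition~\ref{p:thick}, and then $\alpha\in(1-\beta,1)$. Proposition~\ref{p:prev}, with the roles of $\alpha$ and $\beta$ exchanged if necessary, gives a non-empty open subset of $\cU$ on which item 3 holds.

On $\Hyp$ consider the upper semicontinuous function
\[
\Delta(\varphi)=\max_\Lambda\big(\min\{1,d^s(\Lambda)\}+\min\{1,d^u(\Lambda)\}\big).
\]
It vanishes exactly on the open set of Morse--Smale maps, where item 1 holds. The remaining hyperbolic maps also form an open set. Apply Proposition~\ref{p:prev} at its $C^2$ elements. By semicontinuity, for each $j\ge1$ we obtain an open and dense subset on which the conclusions of that proposition hold with $\alpha+\beta>\Delta-1/j$. Let $\varphi$ belong to all these subsets.

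If $\Delta(\varphi)>1$, item 3 holds. Suppose $\Delta(\varphi)\le1$. Since $d^s$ and $d^u$ are both positive or both zero, $\Delta(\varphi)=\max_\Lambda(d^s+d^u)$. For almost every $f$, Lemma~\ref{l:dim}(1) then gives
\[
0<\Delta(\varphi)\le\dim_HL(\varphi,f)\le\dim_H\Omega(\varphi)\le\Delta(\varphi),
\]
which is item 2. The three items exclude one another, and each implies the dimension formula.\qed

\subsection*{Proof of Theorem~\ref{t:C}}

Theorem~\ref{t:A} gives $\dim_HL(\varphi,f)\ge D(\varphi)$ for generic data. By Proposition~\ref{p:upper}, for each rational $s\in(0,1)$ the generic pair in the open set $\Hyp_s\times C^1(M;\R)$ satisfies $\cH^s(L(\varphi,f))=0$. So, for generic data, $D(\varphi)<s$ implies $\dim_HL(\varphi,f)\le s$. This proves the upper bound when $D(\varphi)<1$, and it is trivial when $D(\varphi)=1$.\qed

\begin{remark}
The three theorems also hold for the Markov spectrum over the non-wandering set, $\{\sup_{j\in\Z}f(\varphi^jx):x\in\Omega(\varphi)\}$. This set contains $L(\varphi,f)$, and our upper bounds apply to it. The restriction to $\Omega(\varphi)$ is necessary, since the full Markov spectrum of a Morse--Smale map can robustly contain intervals \cite{BMV}.
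\end{remark}

\end{document}
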